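# A short proof of orbital counting in conjugacy classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumgartner and Pollicott proved that, for a convex cocompact action on a CAT(−1) space with mixing geodesic flow, an infinite conjugacy class has asymptotically $Ce^{\delta T/2}$ elements of displacement at most $T$. We give a short proof that starts from the definition of mixing and quotes no counting theorem. It uses no coding, transfer operator or Tauberian theorem. It also gives a geometric formula for $C$, and for loxodromic classes it does not need convex cocompactness.

## 1. Introduction

Let a group $\Gamma$ act isometrically, properly discontinuously and non-elementarily on a proper CAT(−1) space $X$, with critical exponent $\delta\in(0,\infty)$. Fix any point $o\in X$ and an element $g\in\Gamma$ with conjugacy class $\mathrm{Cl}(g)$. Put
$$N(T)=\#\{g'\in \mathrm{Cl}(g): d(o,g'o)\le T\}.$$

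**Theorem.** *Suppose that the Bowen–Margulis measure is finite and mixing for the geodesic flow, and that $\mathrm{Cl}(g)$ is infinite. Suppose also that either*

*(i) the action is convex cocompact, or*

*(ii) $g$ is loxodromic.*

*Then $N(T)\sim Ce^{\delta T/2}$ as $T\to\infty$, where $C\in(0,\infty)$ is given by formula (8) below.*

In case (i), finiteness of $\delta$ and of the measure is automatic. This case is Theorem 1.1 of Baumgartner and Pollicott [BP] at full strength. In particular, $g$ may have finite order, its centraliser may be non-elementary, and $o$ may have a non-trivial stabiliser.

**Previous results.** Huber [Hu] proved the asymptotic for closed hyperbolic surfaces. Parkkonen and Paulin [PP] proved it for negatively curved manifolds when the displacement of $g$ depends only on the distance to a suitable convex set, under some finiteness conditions. They obtained the order of growth for general loxodromic $g$. Trees were treated by Kenison and Sharp [KS] and by Broise-Alamichel, Parkkonen and Paulin [BPP]. Honaryar [Ho] treated closed negatively curved manifolds, with an error term for surfaces and under a pinching condition.

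The only proof of case (i) that I know of is that of [BP]. It codes the cosets of the centraliser by Redfern's automaton and analyses transfer operators on the resulting non-transitive subshift. It controls their peripheral spectrum using the prime orbit theorem for subshifts and Roblin's asymptotics for orbit points and closed geodesics. It then applies the Wiener–Ikehara theorem on each cylinder and passes to a limit over cylinders.

**What is new.** The main contribution is the proof. Instead of selecting one conjugator for each element of $\mathrm{Cl}(g)$, we spread unit mass over all its conjugators, with a weight that is continuous on $X\cup\partial X$ (§3). Then $N(T)$ is exactly the sum of one test function over the whole orbit, and equidistribution of the orbit finishes the proof (§5). I have not found case (ii) or formula (8) in the literature in this generality. No error term is claimed.

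The equidistribution statement is a form of Roblin's theorem [Ro, Théorème 4.1.1], whose counting corollary is already an input to [BP]. A reader who accepts that theorem needs only §§3 and 5. So that no work is left inside a citation, §4 proves the statement in full from mixing. That section is a streamlined version of the Margulis–Roblin argument [Ma, Ro].

Two other ingredients have precedents. The displacement of a conjugate is written as twice a distance plus a boundary correction in [Ho] and [BP, §5]. Properness of the centraliser's action away from its limit set is used for coarse bounds in [PP, Proposition 5].

## 2. Notation and the mixing hypothesis

This section contains all the background that we use. It is standard; see [Bo], [Ro, Chapter 1] and, for Gromov products, [DSU, Chapter 3].

**Gromov products.** Let $\overline X=X\cup\partial X$, a compact metrisable space, and let $\Lambda\subset\partial X$ be the limit set. Write $|x|=d(o,x)$, $|\gamma|=d(o,\gamma o)$ and
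$$(x|y)=\tfrac12\big(|x|+|y|-d(x,y)\big).$$
This product extends to a continuous function $\overline X\times\overline X\to[0,\infty]$, which is infinite exactly when $x=y\in\partial X$. By compactness, $x$ and $y$ become uniformly close in $\overline X$ as $(x|y)\to\infty$.

There is a constant $c$ with $(x|z)\ge\min\{(x|y),(y|z)\}-c$. The product is 1-Lipschitz in each variable that lies in $X$, and $(x|y)\le|p|$ for every $p$ on the geodesic from $x$ to $y$. Expanding the definition and passing to the limit gives
$$(\gamma x|\gamma o)+(x|\gamma^{-1}o)=|\gamma|\qquad(x\in\overline X,\ \gamma\in\Gamma).\tag{1}$$

**The Patterson–Sullivan measure.** For $\eta\in\partial X$ let
$$\sigma(\gamma,\eta)=\lim_{y\to\eta}\big(|\gamma y|-|y|\big)=|\gamma|-2(\eta|\gamma^{-1}o).$$
The Patterson–Sullivan measure $\mu$ is a probability measure with support $\Lambda$ such that, for all $\gamma\in\Gamma$ and bounded Borel $f$,
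$$\int f\,d\mu=\int f(\gamma\eta)\,e^{-\delta\sigma(\gamma,\eta)}\,d\mu(\eta).\tag{2}$$

**The geodesic flow.** The space of geodesic lines $v:\mathbb R\to X$ is homeomorphic to the set of triples $(\xi,\eta,s)\in\partial X\times\partial X\times\mathbb R$ with $\xi\ne\eta$. The coordinates are
$$\xi=v(-\infty),\qquad \eta=v(+\infty),\qquad s=\lim_{t\to\infty}(|v(t)|-t).$$
The geodesic flow $a_tv=v(\cdot+t)$, the action of $\Gamma$ and the Bowen–Margulis measure $m$ are given by
$$a_t(\xi,\eta,s)=(\xi,\eta,s+t),\qquad \gamma(\xi,\eta,s)=(\gamma\xi,\gamma\eta,s+\sigma(\gamma,\eta)),$$
$$dm=e^{2\delta(\xi|\eta)}\,d\mu(\xi)\,d\mu(\eta)\,ds.$$

Let $M$ be the total mass of the measure induced by $m$ on the quotient by $\Gamma$. Let $\varphi,\psi$ be continuous compactly supported functions on the space of lines. Mixing, applied to $\sum_\gamma\varphi\circ\gamma$ and $\sum_\gamma\psi\circ\gamma$, says that
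$$\sum_{\gamma\in\Gamma}\int\varphi(v)\,\psi(\gamma^{-1}a_tv)\,dm(v)\longrightarrow\frac1M\int\varphi\,dm\int\psi\,dm\qquad(t\to\infty).\tag{3}$$
When $M<\infty$, mixing holds whenever the length spectrum is non-arithmetic [Ro, Théorème 3.1]. So that form of the hypothesis, discussed in [BP, Remark 1.1], is covered too.

**Assumptions (i) and (ii).** We use them only through the following property.

> $(*)$ If $\xi\in\Lambda$ is fixed by $g$, then the ray from $o$ to $\xi$ stays within bounded distance of $\Gamma o$.

In case (i) this holds for every $\xi\in\Lambda$, because $\Gamma o$ is quasiconvex. In case (ii), $\xi$ is an end of the axis of $g$, so the ray stays within bounded distance of $\langle g\rangle o$.

## 3. A continuous weight on the conjugators

Let $Z$ be the centraliser of $g$. The map $Z\gamma\mapsto\gamma^{-1}g\gamma$ is a bijection from $Z\backslash\Gamma$ to $\mathrm{Cl}(g)$. The set
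$$\Omega=\overline X\setminus\{\xi\in\partial X:g\xi=\xi\}$$
is open and $Z$-invariant.

**Lemma.** *There is a continuous function $\chi:\overline X\to[0,1]$, with compact support in $\Omega$ and not identically zero on $\Lambda$, such that*
$$\sum_{z\in Z}\chi(z\gamma o)=1\qquad\text{for all }\gamma\in\Gamma.$$

*Proof.* **Step 1: $Z$ acts properly on $\Omega$.** Since $d(zo,gzo)=|g|$ for $z\in Z$, every point of $\overline{Zo}\cap\partial X$ is fixed by $g$. So, for compact $Q\subset\Omega$, the Gromov product is finite on the compact set $Q\times\overline{Zo}$. It is therefore bounded there, say by $b$. If $x$ and $zx$ both lie in $Q$, then (1) gives $|z|\le2b$. Only finitely many $z$ satisfy this.

**Step 2: shortest conjugators stay in a compact subset of $\Omega$.** The Dirichlet domain $P=\{x\in X:d(x,Zo)=|x|\}$ is closed and meets every $Z$-orbit in $X$. By the triangle inequality it is star-shaped about $o$. Let $K$ be the closure of $P\cap\Gamma o$ in $\overline X$. We claim that $K\subset\Omega$.

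Suppose instead that $g$ fixes some $\xi\in K\cap\partial X\subset\Lambda$. The ray $\rho$ from $o$ to $\xi$ is a limit of segments in $P$, so it lies in $P$. By $(*)$ there are $\alpha_n\in\Gamma$ with $d(\alpha_no,\rho(n))$ bounded. The rays $\rho$ and $g\rho$ are asymptotic, so
$$|\alpha_n^{-1}g\alpha_n|=d(\alpha_no,g\alpha_no)$$
is bounded. Along a subsequence, $\alpha_n^{-1}g\alpha_n$ is therefore constant, so the $\alpha_n$ lie in a single coset $Z\alpha$. Then $d(\rho(n),Zo)$ is bounded along this subsequence. But it equals $n$, because $\rho(n)\in P$. This proves the claim.

**Step 3: normalisation.** Choose a continuous $\theta:\overline X\to[0,1]$ that equals $1$ on $K$ and has compact support in $\Omega$. By Step 1, the sum $S=\sum_{z\in Z}\theta\circ z$ is locally finite on $\Omega$, hence continuous there. It is $Z$-invariant. Moreover $S\ge1$ on $\Gamma o$, since every $Z$-orbit in $\Gamma o$ meets $K$.

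Put $\chi=\theta/\max(1,S)$ on $\Omega$ and $\chi=0$ elsewhere. This function is continuous, has the required sums, and is positive on $K$. Since $Z\backslash\Gamma$ is infinite and the action is proper, $P\cap\Gamma o$ is unbounded. Hence $K$ meets $\Lambda$. ∎

## 4. Equidistribution of the orbit, from mixing

For $t\in\mathbb R$, define a measure $\nu_t$ on $\overline X\times\mathbb R$ by
$$\nu_t(A)=\sum_{\gamma\in\Gamma}e^{-\delta|\gamma|}A(\gamma o,|\gamma|-t).$$

**Proposition** (after Sullivan [Su] and Roblin [Ro]).

*(a) The sums $\sum_{t\le|\gamma|\le t+1}e^{-\delta|\gamma|}$ are bounded uniformly in $t\in\mathbb R$.*

*(b) For every $A\in C_c(\overline X\times\mathbb R)$, we have $\nu_t(A)\to\frac1M\iint A\,d\mu\,ds$ as $t\to\infty$.*

*Proof.* Take distinct $\xi_1,\xi_2\in\Lambda$ and $R>(\xi_1|\xi_2)+c$. Every $y\in\overline X$ has $(\xi_i|y)<R$ for some $i$. So the denominator in
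$$k(x,y)=\frac{\max\{R-(x|y),0\}}{\int\max\{R-(\xi|y),0\}\,d\mu(\xi)}$$
is positive. Thus $k\ge 0$ is continuous on $\overline X\times\overline X$, it vanishes when $(x|y)\ge R$, and
$$\int k(\xi,y)\,d\mu(\xi)=1\qquad\text{for all }y\in\overline X.\tag{4}$$

**Proof of (a).** By (4), the inequality $\sigma(\gamma,\eta)\le|\gamma|$, and (2),
$$e^{-\delta|\gamma|}\le\int k(\eta,\gamma^{-1}o)\,e^{-\delta\sigma(\gamma,\eta)}d\mu(\eta)=\int k(\gamma^{-1}\zeta,\gamma^{-1}o)\,d\mu(\zeta).$$
Fix $\zeta$, and consider those $\gamma$ with $t\le|\gamma|\le t+1$ for which the last integrand is non-zero. By (1), they satisfy $(\zeta|\gamma o)\ge t-R$. Any two of them therefore have $(\gamma o|\gamma'o)\ge t-R-c$, and so $|\gamma^{-1}\gamma'|\le2(1+R+c)$. Their number is thus bounded independently of $t$ and $\zeta$. Summing the displayed inequality over $t\le|\gamma|\le t+1$ proves (a).

**Proof of (b).** Let $u\ge0$ be continuous and supported in $[-1,1]$, with $\int u=1$. Define two continuous compactly supported functions on $\overline X\times\overline X\times\mathbb R$:
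$$\Phi(x,y,s)=k(x,y)A(y,s),\qquad \Psi(x,y,s)=e^{-2\delta(x|y)}\,k(y,x)\,u\big(s-2(x|y)\big).$$
Both are zero when $(x|y)\ge R$. So $\varphi=e^{-2\delta(\xi|\eta)}\Phi$ and $\psi=\Psi$ have compact support on the space of lines. By (4),
$$\int\varphi\,dm=\iint A\,d\mu\,ds,\qquad\int\psi\,dm=1.$$

Let $I_\gamma(t)$ be the term of (3) indexed by $\gamma$. Write $v=(\xi,\gamma\eta,s)$ and change variables by (2). With $q=(\eta|\gamma^{-1}o)$, this gives
$$e^{\delta|\gamma|}I_\gamma(t)=\iiint\Phi(\xi,\gamma\eta,s)\,\Psi(\gamma^{-1}\xi,\eta,s+t-|\gamma|+2q)\,e^{2\delta q}\,d\mu(\xi)\,d\mu(\eta)\,ds.\tag{5}$$
If we replace $\gamma\eta$ by $\gamma o$ and $\gamma^{-1}\xi$ by $\gamma^{-1}o$, the integrand becomes
$$k(\xi,\gamma o)\,k(\eta,\gamma^{-1}o)\,A(\gamma o,s)\,u(s+t-|\gamma|).\tag{6}$$
By (4), the integral of (6) is exactly $A_u(\gamma o,|\gamma|-t)$, where
$$A_u(x,\tau)=\int A(x,\tau+s)\,u(s)\,ds.$$

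We now bound the error made in this replacement. There is a constant $L$, independent of $\gamma$ and of $t\ge0$, such that both integrands vanish unless
$$|s|\le L,\qquad \big||\gamma|-t\big|\le L,\qquad(\xi|\gamma o)\le L,\qquad q\le L.\tag{7}$$
For (6) this is immediate. If the integrand of (5) is non-zero, then $v\in\operatorname{supp}\varphi$ and $w=\gamma^{-1}a_tv\in\operatorname{supp}\psi$. So $|s|$, $|v(0)|$ and $|w(0)|$ are at most some constant $r$. Hence $d(v(t),\gamma o)\le r$ and $d(w(-t),\gamma^{-1}o)\le r$. It follows that $\big||\gamma|-t\big|\le2r$ and
$$(\xi|\gamma o)\le(\xi|v(t))+r\le|v(0)|+r\le2r,\qquad q\le(\eta|w(-t))+r\le|w(0)|+r\le2r.$$
This establishes (7).

Under (7), identity (1) gives
$$(\gamma\eta|\gamma o)\ge t-2L,\qquad(\gamma^{-1}\xi|\gamma^{-1}o)\ge t-2L.$$
So the replacement moves each of the two points by an amount in $\overline X$ that tends to $0$ uniformly as $t\to\infty$. The functions $\Phi$ and $\Psi$ are bounded and uniformly continuous, and $e^{2\delta q}\le e^{2\delta L}$. The two integrands therefore differ by at most some $\varepsilon(t)\to0$ that is independent of $\gamma,\xi,\eta,s$. By (7) and (a),
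$$\Big|\sum_\gamma I_\gamma(t)-\nu_t(A_u)\Big|\le2L\,\varepsilon(t)\sum_{||\gamma|-t|\le L}e^{-\delta|\gamma|}\longrightarrow0.$$
Mixing (3) now gives $\nu_t(A_u)\to\frac1M\iint A\,d\mu\,ds$.

Finally, let the support of $u$ shrink to $\{0\}$. Then $A_u\to A$ uniformly, with supports in a fixed compact set. By (a), $\sup_t|\nu_t(A_u)-\nu_t(A)|\to0$, and (b) follows. ∎

## 5. Proof of the Theorem

The function
$$h(x)=(x|gx)+(x|g^{-1}o)-\tfrac12|g|$$
is finite and continuous on $\Omega$, hence bounded on $\operatorname{supp}\chi$. For $x\in X$, expanding the products gives $d(x,gx)=2|x|-2h(x)$. In particular,
$$|\gamma^{-1}g\gamma|\le2t\iff|\gamma|-t\le h(\gamma o).$$
By the Lemma, the weights $\chi(\gamma o)$ of the conjugators of each element of $\mathrm{Cl}(g)$ sum to $1$. We therefore have the exact identity
$$e^{-\delta t}N(2t)=e^{-\delta t}\sum_{\gamma\in\Gamma}\chi(\gamma o)\,\mathbf 1_{\{|\gamma|-t\le h(\gamma o)\}}=\nu_t(B),$$
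where
$$B(x,s)=\chi(x)\,e^{\delta s}\,\mathbf 1_{\{s\le h(x)\}}.$$

For each $n\in\mathbb N$, the function $B_n=B\,\mathbf 1_{\{s\ge-n\}}$ is bounded and compactly supported. Its discontinuities lie in $\{s=-n\}$ and in the graph of $h$ over $\operatorname{supp}\chi$. Both sets are null for $d\mu\,ds$. Part (b) of the Proposition and the portmanteau theorem give
$$\nu_t(B_n)\to\frac1M\iint B_n\,d\mu\,ds.$$
By part (a), $0\le\nu_t(B-B_n)=O\big(\sum_{j\ge n}e^{-\delta j}\big)$ uniformly in $t$. Letting $n\to\infty$ and integrating in $s$, we obtain
$$\lim_{T\to\infty}e^{-\delta T/2}N(T)=C:=\frac1{\delta M}\int_{\Lambda\cap\Omega}\chi\,e^{\delta h}\,d\mu.\tag{8}$$

This constant is finite because $h$ is bounded on $\operatorname{supp}\chi$. It is positive because $\chi$ is continuous, non-negative and not identically zero on $\Lambda=\operatorname{supp}\mu$. ∎

## References

[BP] A. Baumgartner and M. Pollicott, *Orbital counting in conjugacy classes*, arXiv:2605.06381 (2026).

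[Bo] M. Bourdon, *Structure conforme au bord et flot géodésique d'un CAT(−1)-espace*, Enseign. Math. 41 (1995), 63–102.

[BPP] A. Broise-Alamichel, J. Parkkonen and F. Paulin, *Equidistribution and counting under equilibrium states in negative curvature and trees*, Progress in Mathematics 329, Birkhäuser, 2019; arXiv:1612.06717.

[DSU] T. Das, D. Simmons and M. Urbański, *Geometry and dynamics in Gromov hyperbolic metric spaces*, Mathematical Surveys and Monographs 218, AMS, 2017.

[Ho] P. Honaryar, *The growth of a fixed conjugacy class in negative curvature*, arXiv:2208.05165.

[Hu] H. Huber, *Über eine neue Klasse automorpher Funktionen und ein Gitterpunktproblem in der hyperbolischen Ebene. I*, Comment. Math. Helv. 30 (1956), 20–62.

[KS] G. Kenison and R. Sharp, *Orbit counting in conjugacy classes for free groups acting on trees*, J. Topol. Anal. 9 (2017); arXiv:1502.02591.

[Ma] G. A. Margulis, *On some aspects of the theory of Anosov systems*, Springer, 2004.

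[PP] J. Parkkonen and F. Paulin, *On the hyperbolic orbital counting problem in conjugacy classes*, Math. Z. 279 (2015); arXiv:1312.1893.

[Ro] T. Roblin, *Ergodicité et équidistribution en courbure négative*, Mém. Soc. Math. Fr. 95 (2003).

[Su] D. Sullivan, *The density at infinity of a discrete group of hyperbolic motions*, Publ. Math. IHÉS 50 (1979), 171–202.
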